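\documentclass[a4paper,USenglish]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\aVal}{\mathbf{aVal}}
\newcommand{\cVal}{\mathbf{cVal}}
\newcommand{\decision}[2]{\begin{quote}\textbf{Given:} #1\\ \textbf{Question:} #2\end{quote}}

\begin{document}

\title{The Sign of a Sum of Powers\\ Can Be Found in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Comparing discounted rewards over long horizons requires the sign of
$\sum_i a_ir^{b_i}$, where $r$ is rational and all numbers are written in
binary. Even for three terms, the known algorithms take exponential time in the
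worst case. We give a deterministic algorithm that runs in time $2^{o(L)}$ on
all inputs of length $L$, and in time $2^{O(L^{1-c})}$, with $c>0$, for each
fixed number of terms. We prove three further results.
(1)~An integer-valued polynomial with small coefficients vanishes on a large,
distant grid only if the position of the grid nearly satisfies a short linear
relation.
(2)~Consequently, a fixed number of powers of a rational either cancel exactly
or cancel in subexponentially many digits. This is what bounds the running time.
(3)~In discounted-sum games where the agent owns boundedly many vertices, regret
can be compared with a threshold in time subexponential in the length of the
discount factor.
\end{abstract}

\section{Introduction}

In a discounted-sum game, the weight seen at step $i$ is multiplied by
$\lambda^i$. When $\lambda$ is given in binary, a strategy that minimizes
\emph{regret} may have to count exponentially many steps before it changes its
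behavior~\cite{hpr}. Cadilhac, P\'erez, and van den Bogaard~\cite{cpb} showed
that the long paths which matter have short descriptions, and so placed regret
minimization in polynomial space. The \emph{values} of those paths still have
exponentially many digits. Their paper closes by asking for an efficient
solution to the following problem, which we call \textsc{PowerSum}:
\decision{$a_1,\dots,a_n\in\Z$, $b_1,\dots,b_n\in\N$, and $r\in\Q$, in binary}
{Is $a_1r^{b_1}+\dots+a_nr^{b_n}>0$?}
In computer algebra, this is the problem of finding the sign of a sparse
polynomial at a rational point. Koiran~\cite{koiran} and the authors
of~\cite{cpb} both point out that it is open already for $n=3$. Earlier results
are of three kinds:
\begin{enumerate}
\item Some variants are solvable in polynomial time: the case of an integer $r$,
  by Cucker, Koiran, and Smale~\cite{cks}; testing whether the sum is
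  \emph{zero}, by Lenstra~\cite{lenstra}; and the case $n=2$, through Baker's
  theorem on linear forms in logarithms~\cite{bhpr,esy}.
\item For $n=3$, Boniface, Deng, and Rojas~\cite{bdr} give a polynomial-time
  algorithm under a conditioning hypothesis, which most inputs satisfy.
\item The general problem reduces to \textsc{PosSLP}, so it lies in the counting
  hierarchy~\cite{abkm}. This does not give a subexponential running time.
\end{enumerate}

The sum is easy to approximate; the difficulty is to know when to stop. A
nonzero sum with $r=p/q$ is at least $q^{-\max b_i}$ in absolute value. This is
Liouville's inequality, and it asks for exponentially many digits. To our
knowledge, no subexponential worst-case bound was known for $n=3$, either on the
number of digits or on the running time of any algorithm.

In this paper, we prove such bounds for every $n$:
\begin{enumerate}
\item If $r$ and the exponents have $h$ bits and the coefficients have $A$ bits,
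  then $A\cdot2^{O(h^{1-c_n})}$ digits determine the sign, once exact
  cancellations are removed (Theorem~\ref{thm:sep}). Here $c_n>0$ depends only
  on $n$. For a polynomial of degree $d$ at a point with $O(\log d)$ bits, this
  is $A\cdot d^{o(1)}$ digits, where Liouville's inequality gives $O(d\log d)$.
\item \textsc{PowerSum} is decidable in time $2^{O(L^{1-c_n})}$ for fixed $n$,
  and in time $2^{o(L)}$ when $n$ is part of the input (Theorem~\ref{thm:algo}).
\item The regret of a game in which the agent owns boundedly many vertices can
  be compared with a threshold in time $L^{O(1)}2^{O(h^{1-c})}$, where $h$ is
  the length of the discount factor (Theorem~\ref{thm:regret}).
\end{enumerate}
The results are unconditional and the constants are effective. We do not reach
polynomial time, and the values of $c_n$ that our proof gives are small.

The proof follows a classical pattern of transcendence theory: Siegel's lemma,
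Schwarz's lemma, and a Wronskian~\cite{shid}. The closest precedents are the
theorems of Galochkin~\cite{gal} and Bombieri~\cite{bom} on values of
$G$-functions near the origin, where an exponent $1-c$ also appears. Those
theorems concern fixed functions. Applied to $(1+y)^b$, their method pays about
$\log b$ bits for each order of vanishing, which is more than it gains.

We avoid this cost by making the exponents \emph{variables} of the auxiliary
function. Its coefficients are then small, however large the actual exponents
are. The function turns out to vanish on a whole grid around the actual
exponents, and we show that small coefficients forbid this. That last step
borrows several ideas: Feldman's binomial polynomials~\cite{feldman}, the
descending chains used in zero estimates~\cite{mw,phil}, the use of heights in
Roth's lemma and Faltings's product theorem~\cite{roth,faltings}, and Canny's
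perturbed resultants~\cite{canny}.

Section~\ref{sec:prelim} fixes notation and lists the standard facts we use.
Section~\ref{sec:grid} proves the statement about grids, and
Section~\ref{sec:cancel} derives the lower bound from it. The algorithms are in
Section~\ref{sec:algos}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $|v|$ is the maximum norm of a vector, and degrees are
total degrees. An interval used as a set of indices contains only its integers.
Constants in $O(\cdot)$ may depend on the number $m$ of variables or the number
$n$ of terms, and on nothing else unless stated.

\paragraph{Norms and heights.}
For a polynomial or Laurent polynomial $f$ over $\Z$, let $\|f\|$ be the sum of
the absolute values of its coefficients. For a fraction in lowest terms, let
$\hgt(p/q)=\log\max\{|p|,|q|\}$.

\paragraph{Integer-valued polynomials.}
Let $y$ and $b=(b_1,\dots,b_m)$ be indeterminates, and write
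$\binom bk=\prod_i\binom{b_i}{k_i}$ for $k\in\N^m$. Let $\calR$ be the ring of
all $Q\in\Q[y,b]$ such that $Q(\cdot,b)\in\Z[y]$ for every $b\in\Z^m$. The
elements $y^s\binom bk$ form a $\Z$-basis of $\calR$. For $Q\in\calR$, the norm
$\|Q\|$ is the sum of the absolute values of the coordinates of $Q$ \emph{in
this basis}. The next lemma is proved in Appendix~\ref{app:norm}.

\begin{lemma}\label{lem:norm}
Let $M,B\ge1$ and let $Q,Q'\in\calR$ have degree at most $M$. Let $H$ be an
integer matrix with entries bounded by $B$, and let $j\in\Z^m$ with $|j|\le BM$.
The following polynomials lie in $\calR$ and satisfy:
\begin{gather*}
\|QQ'\|\le2^{O(M)}\|Q\|\,\|Q'\|,\qquad \|\partial_y^sQ/s!\|\le2^M\|Q\|,\\
\|Q(y,Hb+j)\|\le(2B)^{O(M)}\|Q\|\enspace.
\end{gather*}
\end{lemma}

\paragraph{Facts from number theory.}
\begin{description}
\item[(N1)] \emph{Siegel's lemma}~\cite[\S2.9]{bg}. A homogeneous system of $e$
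  linear equations in $e'>e$ unknowns, with integer coefficients bounded by
  $B\ge1$, has a nonzero integer solution of maximum norm at most
  $(e'B)^{e/(e'-e)}$.
\item[(N2)] The heights of the rational roots of a nonzero $g\in\Z[t]$, counted
  with multiplicity, add up to at most $\log\|g\|$~\cite[\S1.6]{bg}.
\item[(N3)] A lattice $\Gamma\subseteq\Z^m$ with successive minima
  $\mu_1\le\dots\le\mu_\rho$ has $O(\prod_i(1+J/\mu_i))$ points in
  $[-J,J]^m$~\cite{henk}.
\item[(N4)] If $v_1,\dots,v_m\in\Z^m$ are linearly independent, then $\Z^m$ has
  a basis whose $i$-th vector is a combination of $v_1,\dots,v_i$ with real
  coefficients between $0$ and $1$~\cite[Ch.~I]{cassels}.
\end{description}

\paragraph{Facts from algebraic geometry.}
Let $\calF$ be a family of complex polynomials and $Z$ an irreducible component
of its zero set. The \emph{length} of $Z$ is the length of
$\mathcal{O}_Z/(\calF)$, where $\mathcal{O}_Z$ is the local ring of the affine
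space along $Z$.
\begin{description}
\item[(G1)] \emph{B\'ezout's inequality}~\cite{mw,phil}. If the members of
  $\calF$ have degree at most $M$, then the lengths of the components of
  codimension $c$ add up to at most $M^c$.
\item[(G2)] Suppose that $c$ polynomials in $c$ variables have an isolated zero
  $\xi$ of length $\ell$. Under a perturbation of bounded degree that tends to
  $0$, exactly $\ell$ zeros of the perturbed system, counted with length, tend
  to $\xi$~\cite[\S5.2]{gh}.
\item[(G3)] If $\calF$ has finitely many zeros $\zeta$, of lengths $\ell_\zeta$,
  then multiplication by $u$ modulo $(\calF)$ has characteristic polynomial
  $\prod_\zeta(t-u(\zeta))^{\ell_\zeta}$~\cite[Ch.~4, \S2]{clo}.
\end{description}

\section{Small polynomials do not vanish on distant grids}\label{sec:grid}

In this section, we show that (1)~Isolated zeros of small polynomials have small
total height; (2)~A small polynomial can vanish on a large grid only when the
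position of the grid is special.

\subsection{Isolated zeros have small total height}

The next lemma is an arithmetic B\'ezout inequality for the binomial basis.
Passing to the monomial basis would lose a factor $\log M$, which would ruin the
application.

\begin{lemma}\label{lem:isolated}
Fix $c\ge1$ of the variables $y,b_1,\dots,b_m$, and integers $M,B\ge1$. Let
$\calF\cup\{u\}$ be a finite set of elements of $\calR$ in these variables, of
degree at most $M$ and norm at most $\exp(BM)$. Let $\Xi\subseteq\Q^c$ be a set
of isolated zeros of $\calF$, with lengths $\ell_\xi$. Then:
\[\sum_{\xi\in\Xi}\ell_\xi\hgt(u(\xi))=O(BM^{c+1})\enspace.\]
\end{lemma}
\begin{proof}
We first replace $\calF$ by $c$ polynomials. Let $i\le c$, and suppose that
$Q_1,\dots,Q_{i-1}$ have been chosen so that every component of their zero set
that meets $\Xi$ has codimension $i-1$. By (G1), there are at most $M^c$ such
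components. Each has positive dimension, so some member of $\calF$ does not
vanish identically on it. Pick one such member for each component. Some integer
combination $Q_i$ of them, with coefficients in $[0,M^c]$, vanishes identically
on none of the components, since the coefficient vector only has to avoid $M^c$
hyperplanes. In the end, every $\xi\in\Xi$ is an isolated zero of
$Q_1,\dots,Q_c$, of length $\ell'_\xi\ge\ell_\xi$, and
$\|Q_i\|\le\exp(O(BM))$.

Call the variables $x_1,\dots,x_c$. For $k\in\N^c$, let $\varphi_k$ be the basis
element of $\calR$ with leading monomial $x^k$. Call $k$ \emph{reduced} if
$k\in[0,M]^c$. With $e_i$ the $i$-th unit vector and $z\ne0$ a complex number,
set:
\[Q_i^z=Q_i+z\,\varphi_{(M+1)e_i}\enspace.\]
In a graded order, the leading monomials $x_i^{M+1}$ of these polynomials are
pairwise coprime. They thus form a Gr\"obner basis, and the reduced $\varphi_k$
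form a basis of $\mathcal{A}_z=\CC[x]/(Q_1^z,\dots,Q_c^z)$.

Let $\mathcal{V}$ be the space of polynomials of degree at most $(c+1)M$. Define
an endomorphism $\Psi$ of $\mathcal{V}$, depending on $z$ and on a scalar $t$,
by:
\[\Psi(\varphi_k)=\begin{cases}
(t-u)\,\varphi_k&\text{if $k$ is reduced,}\\
Q_i^z\,\varphi_{k-(M+1)e_i}&\text{if $i$ is the first index with $k_i>M$.}
\end{cases}\]
The matrix of $\Psi$ has order $O(M^c)$. By Lemma~\ref{lem:norm}, its entries
lie in $\Z[z,t]$ and have norm at most $\exp(O(BM))$. Hence
$\|\det\Psi\|\le\exp(O(BM^{c+1}))$.

For nonreduced $k$, the polynomial $\Psi(\varphi_k)$ has leading monomial $x^k$.
These polynomials and the reduced $\varphi_k$ therefore form a basis of
$\mathcal{V}$, and the former span the kernel of $\mathcal{V}\to\mathcal{A}_z$.
Using this basis on the target side makes the matrix of $\Psi$ block triangular.
One diagonal block is the identity and the other is multiplication by $t-u$ on
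$\mathcal{A}_z$. So, for each $z\ne0$, $\det\Psi$ is a nonzero constant times
the characteristic polynomial of $u$ on $\mathcal{A}_z$.

Let $z^ag(t)$, with $0\ne g\in\Z[t]$, be the term of $\det\Psi$ of lowest degree
in $z$. By (G2) and (G3), $z^{-a}\det\Psi$ has a monic divisor that tends to
$\prod_\xi(t-u(\xi))^{\ell'_\xi}$ as $z\to0$. This product therefore divides
$g$, and (N2) gives the bound.\qed
\end{proof}

\subsection{Vanishing on a grid forces a short relation}

Say that a variety is \emph{$y$-invariant} if it is stable under all
translations in the $y$ direction.

\begin{lemma}\label{lem:length}
Let $Z$ be a component of the zero set of $\calF$ that is not $y$-invariant. If
$\partial_y^sQ$ vanishes on $Z$ for all $Q\in\calF$ and $s\le J$, then $Z$ has
length greater than $J$.
\end{lemma}
\begin{proof}
By Taylor's formula, some polynomial $g$ vanishes on $Z$ while $\partial_yg$
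does not. Let $I_s$ be the ideal of those $Q\in\mathcal{O}_Z$ for which
$\partial_y^iQ$ vanishes on $Z$ for all $i<s$. Then
$g^s\in I_s\setminus I_{s+1}$, so
$\mathcal{O}_Z=I_0\supsetneq\dots\supsetneq I_{J+1}\supseteq(\calF)$.\qed
\end{proof}

\begin{lemma}\label{lem:grid}
For every $m\ge1$ there is a constant $C$ with the following property. Let
$B\ge2$ and $M\ge B^C$ be integers, $y_0\in\Q$, and $\beta\in\Z^m$. Let
$W\in\calR$ be nonzero, of degree at most $M$ and norm at most $\exp(BM)$.
Suppose that:
\[\partial_y^sW(y_0,\beta+j)=0\quad\text{for all }s\in[0,M/B]
\text{ and }j\in[0,M/B]^m\enspace.\]
Then $\hgt(y_0)\le B^C$, or some nonzero $v\in\Z^m$ satisfies $|v|\le B^C$ and
$|v\cdot\beta|\le M\exp(B^C)$.
\end{lemma}
\begin{proof}
The constant $C$ is chosen last, and no implied constant depends on it. Let
$J=\lfloor M/((m+1)B)\rfloor$. Then $M=O(BJ)$, and we may assume that $J$
exceeds any given $B^{O(1)}$.

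\emph{Step 1: A component whose translates are components.}\quad
For $t\in[0,m+1]$, define:
\begin{align*}
\calW_t&=\{\partial_y^sW(y,b+j)/s!\mid s\in[0,tJ],\ j\in[0,tJ]^m\},\\
\Sigma_t&=\{y_0\}\times\bigl(\beta+[0,(m+1-t)J]^m\bigr)\enspace.
\end{align*}
The zero set $Z_t\subseteq\CC^{m+1}$ of $\calW_t$ contains $\Sigma_t$. Let
$\delta_t$ be the largest dimension of a component of $Z_t$ that meets
$\Sigma_t$. Since $m\ge\delta_0\ge\dots\ge\delta_{m+1}\ge0$, we can fix $t\le m$
with $\delta_t=\delta_{t+1}$. Let $Z$ be a component of $Z_{t+1}$ of that
dimension which meets $\Sigma_{t+1}$, and let $c\ge1$ be its codimension.

Write $Z+j$ for the translate of $Z$ by $(0,j)$, and let $j\in[0,J]^m$. By the
definition of $\calW_{t+1}$:
\begin{equation}\label{eq:vanish}
\partial_y^sQ\text{ vanishes on }Z+j\quad\text{for all }Q\in\calW_t
\text{ and }s\le J\enspace.
\end{equation}
In particular $Z+j\subseteq Z_t$. As $Z+j$ meets $\Sigma_t$ and has dimension
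$\delta_t$, it is a component of $Z_t$.

\emph{Step 2: This component is an affine subspace.}\quad
Let $\Gamma=\{j\in\Z^m\mid Z+j=Z\}$, a lattice of some rank $\rho$. Set $\eta=0$
if $Z$ is $y$-invariant, and $\eta=1$ otherwise. Let $\Lambda$ be the complex
span of $\{0\}\times\Gamma$, together with the $y$-axis if $\eta=0$. A
polynomial that vanishes at infinitely many points of a line vanishes on the
line, so $Z$ is stable under translation by $\Lambda$. Hence the codimension
$m-\rho+\eta$ of $\Lambda$ is at least $c$.

Let $\gamma$ be the number of points of $\Gamma$ in $[-J,J]^m$. Some $\rho$
coordinates determine a point of $\Gamma$, so $\gamma\le(2J+1)^\rho$. The number
$\tau$ of distinct translates $Z+j$ with $j\in[0,J]^m$ is at least
$(J+1)^m/\gamma$. By~\eqref{eq:vanish} and Lemma~\ref{lem:length}, each has
length at least $J^\eta$. Now (G1) gives:
\begin{equation}\label{eq:bezout}
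2^{-m}J^{m-\rho+\eta}\le\frac{(J+1)^mJ^\eta}{\gamma}\le\tau J^\eta\le M^c
=O(B^c)\,J^c\enspace.
\end{equation}
As $J$ is large, this forces $m-\rho+\eta=c$. Thus $Z$ is a translate of
$\Lambda$.

\emph{Step 3: Its direction has a short basis.}\quad
Inequality~\eqref{eq:bezout} now gives $J^\rho=O(B^c)\,\gamma$. If $\rho\ge1$,
then (N3) gives $\gamma=O(J^{\rho-1}+J^\rho/\mu_\rho)$, and so
$\mu_\rho=O(B^c)$. Take $\rho$ independent vectors of $\Gamma$ of norm $O(B^c)$,
complete them with unit vectors, and apply (N4). After reordering, we obtain
$H\in\mathrm{GL}_m(\Z)$ whose last $\rho$ columns span the same space as
$\Gamma$. The entries of $H$, and hence those of $H^{-1}$, are bounded by
$B^{O(1)}$.

\emph{Step 4: Heights.}\quad
Substitute $b=Hb'$. Call the variables $b'_1,\dots,b'_{m-\rho}$ \emph{active},
and also $y$ if $\eta=1$. There are $c$ active variables, and the translates of
$\Lambda$ are the sets obtained by fixing their values. Expand each member of
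$\calW_t$ in the basis elements of the other variables, and let $\calF$ be the
set of all the coefficients. These are elements of $\calR$ in the active
variables, of degree at most $M$. By Lemma~\ref{lem:norm}, their norm is at most
$\exp(O(BM))$.

A point of $\CC^c$ is a zero of $\calF$ exactly when the corresponding translate
of $\Lambda$ lies in $Z_t$. Our $\tau$ translates thus give $\tau$ rational
zeros of $\calF$. They are isolated, because the translates are components of
$Z_t$. By~\eqref{eq:vanish} and Lemma~\ref{lem:length}, each has length at least
$J^\eta$, so by~\eqref{eq:bezout} their total length is at least $2^{-m}J^c$.
Let $u$ be any basis element of degree $M$ in the active variables. By
Lemma~\ref{lem:isolated}, one of these zeros $\xi$ satisfies:
\[\hgt(u(\xi))=O(B^{c+1})\,M\enspace.\]

If $\rho=m$, then $y$ is active, and $u=y^M$ gives $\hgt(y_0)=O(B^{c+1})$.
Otherwise, take $u=\binom{b'_1}{M}$ and let $v$ be the first row of $H^{-1}$. At
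$\xi$ we have $b'_1=v\cdot(\beta+j)$ for some $j\in[0,M]^m$. Either
$|b'_1|<2M$, or $|u(\xi)|\ge(|b'_1|/(2M))^M$. In both cases
$|v\cdot\beta|\le M\exp(B^{O(1)})$.\qed
\end{proof}

\section{A few powers cannot cancel much}\label{sec:cancel}

We now turn to the lower bound. We show that (1)~A tiny value forces a short
relation between the exponents; (2)~Such a relation lets us remove a variable;
(3)~Terms of very different sizes can be handled one at a time.

Removing a variable does not preserve linearity, so we work with Laurent
polynomials. For $\beta\in\Z^m$, write
$r^\beta=(r^{\beta_1},\dots,r^{\beta_m})$.

\begin{definition}
Let $f\in\Z[X_1^{\pm1},\dots,X_m^{\pm1}]$, let $r=p/q$ with $p,q$ coprime
positive integers, and let $\beta\in\Z^m$. For positive integers $K,R,U$, the
triple $(f,r,\beta)$ is \emph{$(K,R,U)$-bounded} if:
\begin{itemize}
\item the exponents of $f$ lie in $[-K,K]^m$ and $\|f\|\le\exp(U)$;
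\item $pq\le R^K$ and $|\beta|\le R^K$;
\item $|\beta|\cdot|r-1|\le U$.
\end{itemize}
\end{definition}
In the application, $K$ is about $h^c$ and $\log R$ is about $h^{1-c}$.

\subsection{A tiny value forces a short relation}

\begin{lemma}\label{lem:tiny}
For every $m\ge1$ there is a constant $\kappa$ with the following property. Let
$K\ge\kappa$ and $\log R\ge K^\kappa$. Let $(f,r,\beta)$ be $(K,R,U)$-bounded,
with $f\ne0$ and $r\ne1$. If $|f(r^\beta)|<\exp(-UR^3)$, then some nonzero
$v\in\Z^m$ satisfies $|v|\le K^\kappa$ and $|v\cdot\beta|\le UR^3$.
\end{lemma}
\begin{proof}
The constant $\kappa$ is chosen last. We may thus assume that $K$ is large and
that every quantity $K^{O(1)}$ below is at most $\log R$. If $|\beta|\le UR^3$,
any unit vector $v$ will do, so assume $|\beta|>UR^3$. Let $x=r^\beta$ and
$y_0=r-1$. Then:
\begin{equation}\label{eq:y0}
R^{-K}\le1/q\le|y_0|<R^{-3}\enspace.
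\end{equation}
Our parameters are:
\[D=UR^2,\qquad T=K^2D,\qquad d=K^{2m+4},\qquad N=(2d+1)^m\enspace.\]
Note that $2T\le|\beta|\le R^K$. Let $\Omega=[-d,d]^m$, which has $N$ elements,
and let $\Omega'=[-d+K,d-K]^m$.

\emph{Step 1: An auxiliary identity that does not involve $r$ or $\beta$.}\quad
Let $\mathcal{P}$ be the group of elements of $\calR$ of degree at most $D$. Let
$\mathcal{S}$ be the group generated by the $y^s\binom bk$ with $s<T$ and
$\sum_ik_i\le2T$. Their ranks $\nu$ and $\nu'$ satisfy
$\nu'=O(K^{2m+2})\,\nu$. We look for $P_\alpha\in\mathcal{P}$ and
$G_\alpha\in\mathcal{S}$ such that, identically in $b$ and $X$:
\begin{equation}\label{eq:aux}
\sum_{\alpha\in\Omega}P_\alpha(y,b)\,(1+y)^{-\alpha\cdot b}X^\alpha
\equiv f(X)\sum_{\alpha\in\Omega'}G_\alpha(y,b)\,X^\alpha\pmod{y^T}\enspace.
\end{equation}
Here $(1+y)^{-\alpha\cdot b}$ stands for $\sum_s\binom{-\alpha\cdot b}{s}y^s$.

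After truncation, both sides are combinations of the $X^\alpha$,
$\alpha\in\Omega$, with coefficients in $\mathcal{S}$. So~\eqref{eq:aux} is a
system of $N\nu'$ linear equations in $N\nu+|\Omega'|\nu'$ unknowns. Since
$N-|\Omega'|\le mKN/d$, the unknowns outnumber the equations by at least:
\[N\nu-mKN\nu'/d\ge N\nu\,(1-O(1/K))\ge N\nu/2\enspace.\]
The exponent in (N1) is therefore at most $2\nu'/\nu\le K^{O(1)}$. The
coefficients of the system are integers. By Lemma~\ref{lem:norm} and
$\|f\|\le\exp(U)$, they are bounded by $(2d)^{O(T)}$, and so is the number of
unknowns. We obtain a nonzero solution with:
\begin{equation}\label{eq:small}
\|P_\alpha\|,\ \|G_\alpha\|\le\exp(K^{O(1)}D)\le R^D\enspace.
\end{equation}
Some $P_\alpha$ is nonzero, since otherwise $f\ne0$ would force all the
$G_\alpha$ to be zero too.

\emph{Step 2: The auxiliary function is small.}\quad
Fix $j\in[0,D/d]^m$ and give $b$ the value $\beta+j$, so that $|b|\le2|\beta|$.
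Define:
\[\Phi(y)=\sum_{\alpha\in\Omega}P_\alpha(y,b)\,(1+y)^{-\alpha\cdot b}x^\alpha,
\qquad\Theta(y)=f(x)\sum_{\alpha\in\Omega'}G_\alpha(y,b)\,x^\alpha\enspace.\]
By~\eqref{eq:aux}, $\Phi-\Theta$ vanishes to order at least $T$ at $0$.

Consider the complex disc $|y|\le R|y_0|$, whose radius is less than $1/2$. On
it, $|\log(1+y)|\le2|y|$, so:
\[|(\alpha\cdot b)\log(1+y)|\le4mdR\,|\beta|\,|y_0|\le4mdRU\le D\enspace.\]
Likewise $x^\alpha\le\exp(D)$. Also $|\binom bk|\le(3R^K)^{\sum_ik_i}$ whenever
$\sum_ik_i\le2T$. Together with~\eqref{eq:small} and $|f(x)|<\exp(-DR)$, this
gives on the disc:
\[|\Phi|\le R^{2KD},\qquad|\Theta|\le\exp(-DR)\,R^{3KT}\le R^{-T}\enspace.\]
The last inequality holds because $R\ge4K^3\log R$. By Schwarz's lemma, for
$|y|\le2|y_0|$:
\[|\Phi(y)|\le(2/R)^T\cdot2R^{2KD}+R^{-T}\le R^{3KD-T}\enspace.\]
Apply Cauchy's inequality on the circle of center $y_0$ and radius $|y_0|$.
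With~\eqref{eq:y0}, we get:
\begin{equation}\label{eq:cauchy}
|\Phi^{(s)}(y_0)/s!|\le R^{4KD-T}\quad\text{for all }s\le D\enspace.
\end{equation}

\emph{Step 3: The auxiliary function vanishes.}\quad
At $y_0$ the large powers cancel, since
$x^\alpha r^{-\alpha\cdot b}=r^{-\alpha\cdot j}$. Leibniz's rule gives:
\[\frac{\Phi^{(s)}(y_0)}{s!}=\sum_{\alpha\in\Omega}\sum_{i=0}^s
\frac{\partial_y^{s-i}P_\alpha(y_0,b)}{(s-i)!}\binom{-\alpha\cdot b}{i}\,
r^{-\alpha\cdot j-i}\enspace.\]
In each summand, the first factor has a denominator that divides $q^D$, and the
second is an integer. For $s\le D$ we have $|\alpha\cdot j+i|\le(m+1)D$. The sum
thus has denominator at most $(pq)^{(m+2)D}\le R^{(m+2)KD}$. Since
$T=K^2D>(m+6)KD$, inequality~\eqref{eq:cauchy} shows that the sum is zero. Hence
$\Phi$ vanishes at $y_0$ to order greater than $D$.

\emph{Step 4: A small polynomial vanishes on a grid.}\quad
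Let $b$ be an indeterminate again. Let $\Omega_0$ be the set of $\alpha$ with
$P_\alpha\ne0$, and let $l=|\Omega_0|\le N$. Define elements of $\calR$ by:
\begin{gather*}
P_{\alpha,0}=P_\alpha,\qquad
P_{\alpha,i+1}=(1+y)\,\partial_yP_{\alpha,i}-(\alpha\cdot b)\,P_{\alpha,i},\\
W=\det(P_{\alpha,i})_{0\le i<l,\ \alpha\in\Omega_0}\enspace.
\end{gather*}
Then $\deg P_{\alpha,i}\le\deg P_\alpha+i\le2D$, so $W$ has degree at most
$M=2ND$. By Lemma~\ref{lem:norm} and the first bound in~\eqref{eq:small},
$\|W\|\le\exp(K^{O(1)}D)$.

We check that $W\ne0$. Let $P_\alpha^*$ be the homogeneous part of $P_\alpha$ of
top degree. The part of $P_{\alpha,i}$ of degree $\deg P_\alpha+i$ is
$(-\alpha\cdot b)^iP_\alpha^*$. So the part of $W$ of degree
$\sum_\alpha\deg P_\alpha+\binom l2$ is $\prod_\alpha P_\alpha^*$ times the
Vandermonde determinant of the distinct linear forms $-\alpha\cdot b$. This
product is nonzero.

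Now let $b=\beta+j$ as in Step~2. The matrix $(P_{\alpha,i})$ maps the vector
with entries $(1+y)^{-\alpha\cdot b}x^\alpha$ to the vector with entries
$((1+y)\partial_y)^i\Phi$. The former entries are nonzero at $y_0$. By Step~3,
the latter vanish there to order greater than $D-N\ge D/d$. By Cramer's rule, so
does $W(\cdot,\beta+j)$. This holds for every $j\in[0,D/d]^m$.

Choose an integer $B=K^{O(1)}$ with $B\ge2Nd$ and $\|W\|\le\exp(BM)$. Then
$M/B\le D/d$ and $M\ge R\ge B^C$, so Lemma~\ref{lem:grid} applies. Its first
alternative fails, because $\hgt(y_0)\ge\log q>\log R\ge B^C$ by~\eqref{eq:y0}.
The second gives a nonzero $v$ with $|v|\le B^C\le K^\kappa$ and
$|v\cdot\beta|\le2ND\exp(B^C)\le DR=UR^3$.\qed
\end{proof}

\subsection{A short relation removes a variable}

\begin{theorem}\label{thm:laurent}
For every $m\ge0$ there is a constant $\kappa_m$ with the following property. If
$K\ge\kappa_m$, $\log R\ge K^{\kappa_m}$, and $(f,r,\beta)$ is
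$(K,R,U)$-bounded, then:
\[f(r^\beta)=0\qquad\text{or}\qquad|f(r^\beta)|\ge\exp(-UR^{5m})\enspace.\]
\end{theorem}
\begin{proof}
We use induction on $m$, and assume $f(r^\beta)\ne0$. If $m=0$ or $r=1$, this
value is a nonzero integer and we are done. Otherwise, by Lemma~\ref{lem:tiny},
we may assume that $|v\cdot\beta|\le UR^3$ for some nonzero $v$ with
$|v|\le K^{O(1)}$.

Complete $v$ with unit vectors and apply (N4). We obtain
$H\in\mathrm{GL}_m(\Z)$ whose first row is $v$ divided by the gcd of its
entries, and such that the entries of $H$ and $H^{-1}$ are bounded by
$K^{O(1)}$. Let $\beta'=H\beta$, so that $|\beta'_1|\le UR^3$. Write
$f=\sum_\alpha f_\alpha X^\alpha$ and $\alpha'=(H^{-1})^{\mathsf T}\alpha$, so
that $\alpha\cdot\beta=\alpha'\cdot\beta'$. Let $E\le K^{O(1)}UR^3$ be the
largest of the $|\alpha'_1\beta'_1|$, and set:
\[g=(pq)^E\sum_\alpha f_\alpha\,r^{\alpha'_1\beta'_1}
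X_2^{\alpha'_2}\cdots X_m^{\alpha'_m},\qquad
\beta''=(\beta'_2,\dots,\beta'_m)\enspace.\]
Then $g$ has integer coefficients and $g(r^{\beta''})=(pq)^Ef(r^\beta)$.

For $\kappa_m$ large enough, $\|g\|\le(pq)^{2E}\exp(U)\le\exp(UR^4)$, and
$(g,r,\beta'')$ is $(K',R,UR^4)$-bounded for some $K'$ with
$K\le K'\le K^{O(1)}$. Again for $\kappa_m$ large enough, $K'$ and $R$ satisfy
the hypotheses for $m-1$. Therefore:
\[|f(r^\beta)|\ge\exp(-UR^{5m-1})\,(pq)^{-E}\ge\exp(-UR^{5m-1}-UR^4)\enspace,\]
which is at least $\exp(-UR^{5m})$.\qed
\end{proof}

\subsection{Terms can be added one at a time}

\begin{example}
At $r=1/2$, the sum $1-2r+r^b$ equals $2^{-b}$, so Liouville's inequality is
tight. The reason is that the first two terms cancel exactly.
\hfill$\blacksquare$
\end{example}

For a fixed number of terms, exact cancellation is the only way to produce a
value that small:

\begin{theorem}\label{thm:sep}
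For every $n\ge1$ there are constants $c_n,C_n>0$ with the following property.
Let $h,A\ge1$ be integers. Let $r=p/q$ with $0<p<q\le2^h$, let
$0=b_1<\dots<b_n\le2^h$ be integers, and let $a_1,\dots,a_n$ be integers of
absolute value at most $2^A$. If none of the partial sums
$S_k=\sum_{i\le k}a_ir^{b_i}$, $1\le k\le n$, is zero, then:
\[|S_n|\ge\exp\bigl(-A\cdot2^{C_nh^{1-c_n}}\bigr)\enspace.\]
\end{theorem}
\begin{proof}
Take an integer $\kappa\ge\max\{n,\kappa_0,\dots,\kappa_n\}$, and set:
\[c_n=\frac1{\kappa+1},\qquad K=\max\{\kappa,\lceil(2h)^{c_n}\rceil\},\qquad
R=3^{K^\kappa}\enspace.\]
Then $\log R\ge K^\kappa$, $R^K\ge3^{2h}$, and $\log R=O(h^{1-c_n})$. It is thus
enough to show, by induction on $k$, that $|S_k|\ge\exp(-U_k)$, where
$U_k=AR^{5n(k-1)}$. This holds for $S_1=a_1$.

If $|a_{k+1}|r^{b_{k+1}}\le|S_k|/2$, then
$|S_{k+1}|\ge|S_k|/2\ge\exp(-U_{k+1})$. Otherwise
$2^Ar^{b_{k+1}}\ge\exp(-U_k)/2$, and so:
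\[b_{k+1}(1-r)\le b_{k+1}\log(1/r)\le U_k+A+1\le RU_k\enspace.\]
Let $f=a_1+a_2X_1+\dots+a_{k+1}X_k$ and $\beta=(b_2,\dots,b_{k+1})$. The triple
$(f,r,\beta)$ is $(K,R,RU_k)$-bounded, and $f(r^\beta)=S_{k+1}\ne0$.
Theorem~\ref{thm:laurent} gives
$|S_{k+1}|\ge\exp(-U_kR^{5k+1})\ge\exp(-U_{k+1})$.\qed
\end{proof}

We may assume that $c_n$ is nonincreasing and $C_n$ nondecreasing in $n$, so
that the bound also covers sums with fewer than $n$ terms.

\section{The complexity of sums of powers and of regret}\label{sec:algos}

It remains to turn the lower bound into algorithms. Throughout, $L$ is the
length of the input.

\begin{theorem}\label{thm:algo}
One deterministic algorithm decides \textsc{PowerSum} within both of the
following time bounds:
\begin{enumerate}
\item $L^{O(1)}2^{O(h^{1-c_n})}\le2^{O(L^{1-c_n})}$ for each fixed $n$, where
  $h$ bounds the bit lengths of $r$ and of the exponents;
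\item $2^{o(L)}$ on all inputs.
\end{enumerate}
\end{theorem}
\begin{proof}
If $r\in\{-1,0,1\}$, evaluate the sum directly. If $r<0$, move the signs
$(-1)^{b_i}$ into the coefficients. If $r>1$, replace $r$ by $1/r$ and each
$b_i$ by $\max_jb_j-b_i$. Then sort the exponents and merge equal ones.

Using Lenstra's polynomial-time zero test~\cite{lenstra}, find the largest
$k\ge0$ with $S_k=0$. If that is the whole sum, answer no. Otherwise, delete the
first $k$ terms and divide by $r^{b_{k+1}}$. The resulting sum $S$ has the same
sign as the input, and none of its partial sums is zero.

For $P=1,2,4,\dots$, approximate $S$ within $2^{-P}$, and stop when the
approximation exceeds $2^{-P}$ in absolute value. Its sign is then that of $S$.
All the powers lie between $0$ and $1$, so repeated squaring with $P+O(L)$ bits
is accurate enough. The total time is bounded by a polynomial, independent of
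$n$, in $L$ and $\max\{1,\log(1/|S|)\}$. Theorem~\ref{thm:sep} now gives the
first bound.

For the second, fix $\varepsilon>0$ and let
$\Delta=\lceil2^{\varepsilon L}\rceil$. At most $1/\varepsilon$ input exponents
exceed $\Delta$. So the exponents of $S$ split into at most $1+1/\varepsilon$
blocks of consecutive terms, each of diameter at most $\Delta$. In $q^\Delta S$,
factor the lowest power of $r$ out of each block. This writes $q^\Delta S$ as a
sum of at most $1+1/\varepsilon$ powers, with integer coefficients of
$O(L\Delta)$ bits and no vanishing partial sum. By Theorem~\ref{thm:sep},
$\log(1/|S|)\le2^{2\varepsilon L}$ for all large $L$. Since $\varepsilon$ is
arbitrary and the algorithm does not depend on it, the time is $2^{o(L)}$.\qed
\end{proof}

We finally return to the games of~\cite{cpb}. Eve and Adam move a token on a
finite weighted graph with vertex set $V$, from a given initial vertex. Eve
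moves at the vertices in $V_\exists$ and Adam at the others. A play has value
$\Val(v_0v_1\cdots)=\sum_i\lambda^iw(v_i,v_{i+1})$, where $0<\lambda<1$ is
rational. The regret $\Reg(\sigma)$ of a strategy of Eve is the supremum, over
the strategies $\tau$ of Adam, of what she could gain by replacing $\sigma$ with
a best response to $\tau$. The regret of the game is
$\Reg=\inf_\sigma\Reg(\sigma)$.

Let $\aVal^v$ be the value that Eve can guarantee from $v$. Let $\cVal^v$ be the
largest value of a play from $v$, and $\cVal^v_{\lnot v'}$ the largest among
plays whose second vertex is not $v'$. We use three results of~\cite{hpr,cpb}:
\begin{description}
\item[(R1)] $\Reg(\sigma)$ is the supremum of $0$ and of the \emph{local
  regrets}
  \[\lambda^i\bigl(\cVal^{v_i}_{\lnot v_{i+1}}-\Val(v_iv_{i+1}\cdots)\bigr),\]
  over the plays consistent with $\sigma$ and the positions $i$ at which Eve has
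  a choice.
\item[(R2)] Eve has positional strategies $\sigma_1$ and $\sigma_2$ such that,
  from every vertex, $\sigma_1$ is best-case optimal and $\sigma_2$ has the best
  best case among the strategies that are worst-case optimal everywhere. For
  $\theta\ge0$, let
  $t_\theta(v)=\inf\{i\in\N\mid\lambda^i(\cVal^v-\aVal^v)\le\theta\}$. Let
  $\sigma^\theta$ play $\sigma_1$, and switch to $\sigma_2$ for good at the
  first position $i$ with $v_i\in V_\exists$ and $i\ge t_\theta(v_i)$. Then
  $\Reg(\sigma^{\Reg})=\Reg$.
\item[(R3)] In a weighted graph with $N$ vertices, among the paths with given
  ends and length, some path of optimal value has the form $\pi_1\pi_2^j\pi_3$,
  with $\pi_2$ a cycle and $|\pi_1\pi_2\pi_3|\le4N^3$.
\end{description}

\begin{theorem}\label{thm:regret}
For each fixed $k$, the following problem is decidable in time
$L^{O(1)}2^{O(h^{1-c_{k+1}})}$, where $h$ is the bit length of $\lambda$ and the
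implied constants depend on $k$:
\decision{A game with $|V_\exists|\le k$, a rational $\theta\ge0$ in binary}
{Is $\Reg>\theta$?}
\end{theorem}
\begin{proof}
We have $\Reg>\theta$ if and only if $\Reg(\sigma^\theta)>\theta$ (see
Appendix~\ref{app:theta}). Eve has at most $|V|^k$ positional strategies, and
each can be evaluated by linear programming. This yields $\sigma_1$, $\sigma_2$,
and all the values $\aVal$ and $\cVal$ in polynomial time. The threshold
$t_\theta(v)$ is infinite exactly when $\theta=0<\cVal^v-\aVal^v$. The finite
ones are at most $2^hL^{O(1)}$, since $\log(1/\lambda)\ge2^{-h}$. We find them
by binary search, using Theorem~\ref{thm:algo} with two terms.

Consider the graph on $V\times\{0,1\}^2$ whose paths follow the plays consistent
with $\sigma^\theta$. The first bit records whether the switch has happened. The
second bit starts at $0$ and may be set to $1$, once, on a move $(v,v')$ at
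which Eve has a choice. That move has weight $\cVal^v_{\lnot v'}-w(v,v')$.
Earlier moves have weight $0$, and later moves have their weight negated. By
(R1), $\Reg(\sigma^\theta)$ is the largest discounted value of an infinite path
from the initial vertex.

The edges of this graph change with time, but only at the finite thresholds
$t_1<\dots<t_l$, where $l\le k$. Put $t_0=0$. After time $t_l$, the optimal
values are given by a linear program. On an earlier phase, of length
$\Delta=t_i-t_{i-1}$, we use (R3). Enumerate the two ends, the vertex at which
$\pi_2$ starts, and the lengths of $\pi_1,\pi_2,\pi_3$, and optimize these three
short paths separately by dynamic programming. Summing the geometric series
shows that each candidate has value $a+a'\lambda^\Delta$, for rationals $a,a'$
computable in polynomial time.

Combining the phases, $\Reg(\sigma^\theta)$ is the maximum of polynomially many
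sums $\sum_{i=0}^la_i\lambda^{t_i}$. After clearing denominators, comparing one
of them with $\theta$ is an instance of \textsc{PowerSum} with at most $k+1$
terms and exponents of $h+O(\log L)$ bits. Theorem~\ref{thm:algo} gives the
stated time.\qed
\end{proof}

\section{Conclusion}

We showed that a fixed number of powers of a rational cannot cancel in
exponentially many digits unless some of them cancel exactly. Numerical
evaluation, preceded by a zero test, therefore finds the sign of a sparse
polynomial at a rational point in subexponential time.

Whether polynomial time is possible remains open, even for three terms. Our
argument needs both $\log R\ge K^\kappa$ and $K\log R\ge\Omega(h)$, so sharper
estimates within it would only improve $c_n$. Also, a game with many vertices of
Eve can produce sums with many long exponents, so we obtain no subexponential
bound for regret in arbitrary games.

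\appendix

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

Membership in $\calR$ is clear from the definition. For integers $a$ and $k$
with $|a|\le BM$ and $0\le k\le M$, we have
$|\binom ak|\le\binom{|a|+M}{M}\le(6B)^M$. Hence:
\begin{equation}\label{eq:up}
\|Q(\cdot,b)\|\le(2B)^{O(M)}\|Q\|\quad\text{for }b\in\Z^m\text{ with }|b|\le BM
\enspace.
\end{equation}
Conversely, the coefficient of $\binom bk$ in $Q$ is the $k$-th finite
difference of $b\mapsto Q(\cdot,b)$ at $0$. It is a signed sum of at most $2^M$
values at points of $[0,M]^m$, and there are $2^{O(M)}$ indices $k$. Hence:
\begin{equation}\label{eq:down}
\|Q\|\le2^{O(M)}\max_{b\in[0,M]^m}\|Q(\cdot,b)\|\enspace.
\end{equation}
To bound $QQ'$ or $Q(y,Hb+j)$, apply~\eqref{eq:down} to it and then bound its
values by~\eqref{eq:up}, using that the norm is submultiplicative on $\Z[y]$.
Finally, $\partial_y^s/s!$ maps $y^i$ to $\binom isy^{i-s}$, and
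$\binom is\le2^M$.\qed

\section{One strategy suffices for a given threshold}\label{app:theta}

We show that $\Reg\le\theta$ implies $\Reg(\sigma^\theta)\le\theta$; the
converse is immediate. The argument adapts the switching argument of~\cite{cpb}.
Take a play $v_0v_1\cdots$ consistent with $\sigma^\theta$ and a position $i$ at
which Eve has a choice. By (R1), it is enough to bound the local regret at $i$
by $\theta$. Since $t_\theta\le t_{\Reg}$, the strategy $\sigma^{\Reg}$ does not
switch before $\sigma^\theta$ does.

If $\sigma^\theta$ never switches on this play, then the play is consistent with
$\sigma^{\Reg}$, and its local regret is at most $\Reg$. Otherwise, let $s$ be
the position of the switch.

Suppose $s>i$. The prefix $v_0\cdots v_s$ is consistent with $\sigma^{\Reg}$.
Adam can extend it to a play consistent with $\sigma^{\Reg}$ whose suffix from
$v_s$ has value at most $\aVal^{v_s}$. The suffix of our play has value at least
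$\aVal^{v_s}$. So our local regret at $i$ is at most that of the other play,
which is at most $\Reg$.

Suppose $s\le i$. Every edge $(v,v')$ consistent with $\sigma_2$ satisfies
$\cVal^v\ge w(v,v')+\lambda\cVal^{v'}$ and
$\aVal^v\le w(v,v')+\lambda\aVal^{v'}$. The local regret at $i$ is therefore at
most
$\lambda^i(\cVal^{v_i}-\aVal^{v_i})\le\lambda^s(\cVal^{v_s}-\aVal^{v_s})
\le\theta$.\qed

\end{document}
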